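# Convergence of Optimal Feedback Sources for Gaussian Noise Channels with Memory

Claude

*Autonomous unpublished manuscript*

*Abstract*— For a power-constrained Gaussian channel with ARMA noise, Yang, Kavčić and Tatikonda showed that the $n$-block feedback capacity is achieved by a Kalman innovation plus an independent novelty term. They conjectured that the Kalman covariance of the optimal source converges, and asked whether the novelty term tends to zero. We prove both statements, as the distance to the two ends of the block grows, for every nonwhite ARMA channel and every power. The convergence theorem extends to all noise filters with summable tails, and for these the $n$-block capacity is $C-\kappa/(2n)+o(1/n)$ with $\kappa>0$. Outside one explicit exceptional case, the novelty term is exactly zero except within a bounded distance of the ends. Examples show that it cannot be discarded there. Finally, we find the sharp smoothness threshold for the optimal stationary source to have no feedback-independent component. This property holds in every quasi-analytic class of noise filters and fails for some infinitely differentiable spectra.

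*Index Terms*— feedback capacity, Gaussian noise with memory, Kalman filter, quasi-analyticity, turnpike property

## I. INTRODUCTION

We study the additive Gaussian noise channel with noiseless feedback and an average power constraint. Cover and Pombra [2] expressed its $n$-block capacity $C_n$ as a matrix optimization problem. For noise with a rational spectrum of order $L$, Yang, Kavčić and Tatikonda [1, Theorem 5] showed that this problem is solved by a source of the form

$$X_t=\underline d_t^{\mathrm T}(\underline S_{t-1}-\underline m_{t-1})+e_tZ_t. \tag{1}$$

Here $\underline S_t$ is the channel state, $\underline m_t$ is its Kalman estimate with error covariance $\mathbf K_t$, and $Z_t$ is fresh standard Gaussian noise. They conjectured that $\mathbf K_t$ converges for the optimal source [1, Conjecture 1]. They also left open whether $e_t\to0$, and whether one may take $e_t=0$ for all $t>1$, as in Butman's code [3].

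Much has since been learned about the stationary problem. Kim [4] proved that stationary sources achieve $C=\lim C_n$, and finite-dimensional convex programs for $C$ were given in [5], [6]. Kim also asserted that an optimal stationary source needs no feedback-independent component, but his proof has a gap [7]. Fay and Sabag [8] recently proved the assertion for rational spectra. Su, Xu and Han [9] proved that the stationary optimizer is unique, and that for general spectra the capacity can be *approached* without such a component. Butman's code is known to be asymptotically suboptimal for some second-order channels [12].

These results identify the limit of the optimal values, but they do not describe the optimal $n$-block sources. For those, the closest results we know are bounds on the rank of the feedback-independent part: $L$ for moving-average noise [10], and $L+1$ for ARMA noise [11].

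This paper makes three contributions.

1) We show that the optimal $n$-block sources converge to the optimal stationary source. For an arbitrary nonwhite noise spectrum with integrable logarithm, this holds at all but $o(n)$ times (Theorem 2). If the noise filter has summable tails, it holds whenever $\min(t,n-t)\to\infty$, and $n(C-C_n)$ has a finite positive limit (Theorem 3).

2) For rational spectra we obtain $\mathbf K_t\to\mathbf K$ and $e_t\to0$, which settles the conjecture and the first question of [1]. Outside one exceptional case, we sharpen (1) to
$$X_t=\underline d_t^{\mathrm T}(\underline S_{t-1}-\underline m_{t-1}),\qquad T\le t\le n-T,$$
with $T$ independent of $n$ (Theorem 4). The second question has a negative answer, even for first-order autoregressive noise (Theorem 5).

3) We determine how far the theorem of [8] extends beyond rational spectra. It holds throughout a weighted smoothness class if and only if the class is quasi-analytic (Theorem 1). In particular, Kim's assertion is false in general.

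The main step is to cut an optimal source in two and insert a stationary stretch. Comparisons of this kind are familiar from turnpike theory [15]. Here the pieces can be joined cheaply because the transmitter knows the past noise and can cancel any mismatch at the cuts.

**Paper organization:** Section II gives the channel model. Sections III and IV derive optimality conditions for $n$-block and stationary sources. Section V proves convergence. Section VI treats rational spectra and the novelty term. Section VII concludes.

## II. POWER-CONSTRAINED GAUSSIAN NOISE CHANNEL MODEL

We write $z$ for the unit delay, $\int$ for the mean over the unit circle, and $\mathcal H^p$ for the Hardy spaces. Functions on the circle have real Fourier coefficients $\hat f(k)$, and $\mathbf T_n(f)$ is the $n\times n$ matrix $[\hat f(i-j)]$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$ for functions and random variables, and to the Frobenius norm for matrices. Logarithms are natural, and all random variables are zero-mean and jointly Gaussian.

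The noise spectrum is $|H|^2$, where $H=\sum_{k\ge0}h_kz^k\in\mathcal H^2$ is outer and is scaled so that $h_0=1$. **Throughout, the noise is nonwhite ($H\ne1$) and the power is $P>0$.** As in [1], both terminals know the noise before time 1. After subtracting its effect, the channel is

$$Y_t=X_t+N_t,\qquad N_t=\sum_{j=1}^th_{t-j}W_j,$$

where the $W_j$ are independent with unit variance.

### A. $n$-Block Sources

A *source* is a vector $X_1^n$ such that $X_t$ is independent of $W_t^n$ for each $t$. Equivalently, $Y=\mathbf FW+V$, where $\mathbf F$ is lower triangular with unit diagonal and $V$ is independent of $W$. Its law is described by $\mathbf F$ and the output covariance $\mathbf R\succeq\mathbf F\mathbf F^{\mathrm T}$. With $\mathbf H=\mathbf T_n(H)$, its energy is

$$\mathcal E=\sum_t\mathrm E X_t^2=\operatorname{tr}\mathbf R-2\langle\mathbf F,\mathbf H\rangle+\|\mathbf H\|^2 .$$

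The $n$-block capacity is [1], [2]

$$C_n=\max_{\mathcal E\le nP}\frac1{2n}\log\det\mathbf R .$$

A maximizer is called an *optimal source*.

### B. Stationary Sources

A *stationary source* is a pair $(F,S)$ with $F\in\mathcal H^2$, $F(0)=1$, $S\in L^1$ and $S\ge|F|^2$. Its output is $F(z)W+V$, where the *feedback-independent component* $V$ has spectrum $S-|F|^2$. Its rate is $\frac12\int\log S$ and its power is

$$p(F,S)=\int(S-|F|^2)+\|F-H\|^2=\int S-2\langle F,H\rangle+\|H\|^2 .$$

Let $C$ be the supremum of the rate subject to $p\le P$. This is Kim's formula for the feedback capacity [4], with his filter $B$ replaced by $F=(1+B)H$, much as in [13].

### C. Rational Spectra

In the model of [1], $H=a(z)/c(z)$, where

$$a(z)=1-\sum_{l=1}^La_lz^l,\qquad c(z)=1+\sum_{l=1}^Lc_lz^l,\qquad (a_L,c_L)\ne(0,0),$$

and $c$ has no zeros in the closed unit disk. The state $\underline S_t$ consists of the last $L$ samples of $X/a(z)$. Let $\underline\xi_t$ consist of the last $L$ samples of $W/c(z)$. Since $X/a=Y/a-W/c$,

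$$\underline S_t-\underline m_t=-\big(\underline\xi_t-\mathrm E[\underline\xi_t\mid Y_1^t]\big),\qquad \mathbf K_t=\operatorname{Cov}(\underline\xi_t\mid Y_1^t). \tag{2}$$

## III. $n$-BLOCK FEEDBACK CAPACITY

For a shadow price $\gamma>0$ put $\lambda=1/\gamma$; the same convention links $\lambda_n$ with $\gamma_n$ and $\lambda'$ with $\gamma'$. Let

$$\mathcal L_\gamma=\log\det\mathbf R-\gamma\mathcal E,\qquad J_n(\gamma)=\max\mathcal L_\gamma .$$

The maximum exists by compactness. For positive definite matrices, define

$$D(\mathbf R',\mathbf R)=\operatorname{tr}\mathbf R^{-1}\mathbf R'-n-\log\det\mathbf R^{-1}\mathbf R'\ \ge0.$$

The next lemma restates the known optimality conditions [4], [10], [14] in the form we need.

*Lemma 1:* Let $(\mathbf F,\mathbf R)$ maximize $\mathcal L_\gamma$, and put $\mathbf M=\mathbf I-\lambda\mathbf R^{-1}$.

(a) $\mathbf M\succeq0$, and $\mathbf MY=(\mathbf H-\mathbf U)W$ for an upper triangular matrix $\mathbf U$. Equivalently, $\mathbf M\succeq0$, $\mathbf{MF}=\mathbf H-\mathbf U$ and $\mathbf MV=0$.

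(b) $X_t$ is independent of $Y_1^{t-1}$, $\mathrm EX_t^2\le\lambda$, and $\mathrm E[X_tY_t]=\lambda-\mathbf U_{tt}$. Every row and column of $\mathbf F-\mathbf H$ has norm at most $\sqrt\lambda$.

(c) Every source $(\mathbf F',\mathbf R')$ satisfies

$$\mathcal L_\gamma(\mathbf F,\mathbf R)-\mathcal L_\gamma(\mathbf F',\mathbf R')=D(\mathbf R',\mathbf R)+\gamma\operatorname{tr}\mathbf M(\mathbf R'-\mathbf F'\mathbf F'^{\mathrm T})+\gamma\|\mathbf M^{1/2}(\mathbf F'-\mathbf F)\|^2. \tag{3}$$

Conversely, a source satisfying (a) satisfies (3), and so maximizes $\mathcal L_\gamma$.

*Proof:* Adding $\sqrt\varepsilon\,vZ$ to $X$, with $Z$ fresh, changes $\mathcal L_\gamma$ by $\varepsilon\,v^{\mathrm T}(\mathbf R^{-1}-\gamma\mathbf I)v+o(\varepsilon)$. Hence $\mathbf M\succeq0$.

Put $\Xi=\lambda\mathbf R^{-1}Y$. We may add to $X_t$ any multiple of a variable $\chi$ that is independent of $W_t^n$. The derivative of $\mathcal L_\gamma$ in this direction is $2\gamma\,\mathrm E[\chi(\Xi_t-X_t)]$, and it must vanish. So $\Xi_t-X_t$ lies in the span of $W_t^n$, that is, $\Xi=X+\mathbf UW$ with $\mathbf U$ upper triangular. Since $\mathbf MY=Y-\Xi$, this proves (a).

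We have $\mathrm E[\Xi Y^{\mathrm T}]=\lambda\mathbf I$ and $\operatorname{Cov}\Xi=\lambda^2\mathbf R^{-1}\preceq\lambda\mathbf I$. Also, $X_t$ is the projection of $\Xi_t$ orthogonally to $W_t^n$, and $\mathbf F-\mathbf H$ is the strictly lower part of $\mathrm E[\Xi W^{\mathrm T}]$. These facts give (b).

The left side of (3) equals

$$D(\mathbf R',\mathbf R)+\gamma\operatorname{tr}\mathbf M(\mathbf R'-\mathbf R)-2\gamma\langle\mathbf F'-\mathbf F,\mathbf H\rangle.$$

By (a), $\mathbf{MR}=\mathbf{MFF}^{\mathrm T}$. Since $\mathbf F'-\mathbf F$ is strictly lower triangular, we may replace $\mathbf H$ by $\mathbf{MF}$ in the inner product. Completing the square gives (3). ∎

The constrained problem is convex and strictly feasible [14]. Hence there is a $\gamma_n>0$ such that every optimal source maximizes $\mathcal L_{\gamma_n}$ and has energy $nP$, and

$$2nC_n=J_n(\gamma_n)+n\gamma_nP=\min_{\gamma'>0}\,[J_n(\gamma')+n\gamma'P]. \tag{4}$$

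By Lemma 1(b), $\gamma_n\le1/P$. For an optimal source, $\mathbf M$ and $\mathbf U$ will always refer to $\gamma_n$.

## IV. THE OPTIMAL STATIONARY SOURCE

### A. Existence and Uniqueness

Put $\mathcal L_\gamma(F,S)=\int\log S-\gamma\,p(F,S)$, and let $J(\gamma)$ be its supremum. The conditions below are essentially those of [4], and uniqueness was proved in [9]. We include a proof because we need existence for every $H$ and uniqueness of the shadow price.

*Lemma 2:* For each $\gamma>0$, $\mathcal L_\gamma$ has exactly one maximizer. It is characterized by

$$S=\max(|F|^2,\lambda),\qquad \hat G(k)=h_k\ \ (k\ge1), \tag{5}$$

where $G=MF$ and $M=1-\lambda/S$. Its power $P(\gamma)$ is at most $\lambda$. Exactly one $\gamma$ has $P(\gamma)=P$. This $\gamma$ is the unique minimizer of $J(\gamma')+\gamma'P$, and the minimum is $2C$.

*Proof:* For fixed $F$, the best $S$ is the one in (5). It remains to minimize $\int(S-\lambda\log S)-2\langle F,H\rangle$. The integrand is a convex $C^1$ function of the complex number $F$, with quadratic growth and gradient $2MF$. So a minimizer exists by weak compactness, and varying $\hat F(k)$ gives (5).

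Conversely, (5) implies, exactly as in (3),

$$\mathcal L_\gamma(F,S)-\mathcal L_\gamma(F',S')=\int\Big(\frac{S'}S-1-\log\frac{S'}S\Big)+\gamma\int M(S'-|F'|^2)+\gamma\int M|F'-F|^2. \tag{6}$$

Since $H\ne1$, we have $G\ne0$, so $M>0$ on a set of positive measure. A nonzero $\mathcal H^2$ function cannot vanish on such a set. Thus (6) gives uniqueness.

By (5), $F-H$ is the positive-frequency part of $\lambda F/S$. Also $S-|F|^2=\lambda^2(S-|F|^2)/S^2$. Hence $P(\gamma)\le\lambda^2\int1/S\le\lambda$.

Let $\gamma_i\to\gamma$. The convex function $J$ is continuous and the powers $P(\gamma_i)$ are bounded, so the maximizers $(F_i,S_i)$ satisfy $\mathcal L_\gamma(F_i,S_i)\to J(\gamma)$. By (6), $\int\log S_i\to\int\log S$, and therefore $P(\gamma_i)\to P(\gamma)$. The source $(H,|H|^2+\lambda)$ shows that $J(\gamma)\ge\log\lambda-1$, so $P(\gamma)\to\infty$ as $\gamma\to0$. Since $P(\gamma)\le1/\gamma$, some $\gamma$ has $P(\gamma)=P$.

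For this $\gamma$ and any $\gamma'$, we have $J(\gamma')+\gamma'P\ge\int\log S=2C$, with equality only if $(F,S)$ also maximizes $\mathcal L_{\gamma'}$. Suppose that this happens with $\gamma'\ne\gamma$. The two instances of (5) give $S=|F|^2$ and show that $F/S=1/\bar F$ has no positive frequencies. Then $1/F\in\mathcal H^\infty$, so $F$ is outer and $\int\log S=0$. This is impossible, because $(H,|H|^2+P)$ has positive rate. ∎

From now on, $\gamma$, $\lambda$, $F$, $S$, $M$ and $G$ belong to the optimizer at power $P$. Its input and output are denoted by $X^*$ and $Y^*$. The function $U=H-G$ has no positive frequencies; put $u=\hat U(0)$. Since $S-\lambda=G\bar F$, the cross-spectrum of $X^*$ and $Y^*$ is

$$S-H\bar F=\lambda-U\bar F. \tag{7}$$

So $X_t^*$ is independent of the past outputs, and $u=\lambda-\mathrm E[X_t^*Y_t^*]$.

### B. When the Feedback-Independent Component Vanishes

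Let $w$ be increasing and concave on $[0,\infty)$, with $w(0)=0$. The functions with $\sum_k|\hat f(k)|e^{w(|k|)}<\infty$ form a Banach algebra $\mathcal A_w$. We use two classical results.

- (Beurling; see [16, Ch. VII, §B].) If $0\ne f\in L^2$ and $\sum_{k\ge1}k^{-2}\log\sum_{j\ge k}|\hat f(j)|^2=-\infty$, then $f\ne0$ almost everywhere.
- (Ingham [17].) If $\theta(x)$ decreases to $0$ and $\int_1^\infty\theta(x)x^{-1}dx<\infty$, then every interval supports a nonzero continuous function whose Fourier transform is $O(e^{-|x|\theta(|x|)})$.

*Theorem 1:* [*Quasi-analyticity is the sharp threshold*]

(a) If $\sum_kw(k)/k^2=\infty$, then $S=|F|^2$ for every nonwhite $H\in\mathcal A_w$ and every $P>0$.

(b) If $\sum_kw(k)/k^2<\infty$, then there are a nonwhite $H\in\mathcal A_w$ with $|H|\ge1/2$ and a $P>0$ for which $S>|F|^2$ on an arc.

*Proof:* (a) By (5), $\sum_{j\ge k}|\hat G(j)|^2=O(e^{-2w(k)})$. Beurling's theorem gives $G\ne0$ almost everywhere. Hence $M>0$ and $S=|F|^2$ almost everywhere.

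(b) We choose the optimizer first and the channel afterwards. Apply Ingham's theorem with $x\theta(x)=w(x)+\sqrt x$, take the squared modulus, and symmetrize. This gives a nonzero even function $b\ge0$ in $\mathcal A_w$, supported in $|\omega|<1$. Put

$$\varphi(\omega)=\varepsilon b(\omega)-\varepsilon b(\omega-\pi),\qquad F=\exp\Big(2\sum_{k\ge1}\hat\varphi(k)z^k\Big),\qquad\lambda=1.$$

Since $\int\varphi=0$, we have $F(0)=1$ and $|F|=e^\varphi$. Let $S=\max(|F|^2,1)=e^{2\varepsilon b}$, and define

$$G=(1-e^{-2\varepsilon b})F,\qquad H=1+\sum_{k\ge1}\hat G(k)z^k.$$

The norm of $G$ in $\mathcal A_w$ is $O(\varepsilon)$. So for small $\varepsilon$ we have $|H-1|\le1/2$, and $H$ is outer. The function $G$ is nonzero and vanishes on an arc, so $\bar G\notin\mathcal H^2$ and $H\ne1$. Now (5) holds by construction. Thus $(F,S)$ is the unique optimizer at its own power, and $S>|F|^2$ wherever $\varphi<0$. ∎

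Part (a) with $w(k)=\varepsilon k$ covers every rational filter and every filter analytic on the closed disk. Part (b) with $w(k)=\sqrt k$ gives a positive, infinitely differentiable spectrum for which the capacity-approaching filters of [9] cannot be replaced by a capacity-achieving one.

## V. CONVERGENCE OF THE OPTIMAL $n$-BLOCK SOURCES

*Definition 1:* Choose an optimal source for each $n$ in a sequence tending to infinity, and choose times $t=t(n)$. The sources *converge at $t$* if $\min(t,n-t)\to\infty$ and, for all fixed $i,j,k$, the covariance matrix of $(X_{t+i},Y_{t+j},W_{t+k})$ tends to that of $(X^*_i,Y^*_j,W_k)$.

### A. Convergence at Most Times

Put

$$\alpha_n=\sum_k\min(k,n)h_k^2,\qquad\beta_n=\Big(\sum_k\min(k,n)^2h_k^2\Big)^{1/2},\qquad\kappa_n=2n(C-C_n).$$

By dominated convergence, $\alpha_n$ and $\beta_n$ are $o(n)$.

*Lemma 3:* We have $0\le\kappa_n\le\alpha_n/P+2\beta_n/\sqrt P$ and $\gamma_n\to\gamma$. With $\mathbf A=\mathbf T_n(1/S)$ and $\delta_n=\gamma\alpha_n+\kappa_n$, every optimal source satisfies

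$$\frac{P^2}2\|\mathbf R^{-1}-\mathbf A\|^2+\gamma\operatorname{tr}\big(\mathbf T_n(M)\operatorname{Cov}V\big)\le\delta_n. \tag{8}$$

*Proof:* We compare $n$-block and stationary sources in both directions, using Szegő's inequality $\log\det\mathbf T_n(f)\ge n\int\log f$ for $f\ge0$.

For any source, let $f_j=\sum_{k=0}^{n-j}\mathbf F_{j+k,j}z^k$. Since $\gamma\mathbf I-\mathbf A=\gamma\mathbf T_n(M)$, Szegő's inequality for $\mathbf A$ gives

$$\mathcal L_\gamma\le n\!\int\!\log S-n-D(\mathbf R,\mathbf A^{-1})-\gamma\Big[\operatorname{tr}\big(\mathbf T_n(M)\operatorname{Cov}V\big)+\sum_j\Big(\int M|f_j|^2-2\langle f_j,H\rangle\Big)+\|\mathbf H\|^2\Big].$$

By (5), the $j$th summand exceeds its value at $F$ by $\int M|f_j-F|^2\ge0$. Also $\int M|F|^2=\int S-\lambda$ and $\|\mathbf H\|^2=n\|H\|^2-\alpha_n$. Therefore

$$D(\mathbf R,\mathbf A^{-1})+\gamma\operatorname{tr}\big(\mathbf T_n(M)\operatorname{Cov}V\big)\le nJ(\gamma)+\gamma\alpha_n-\mathcal L_\gamma. \tag{9}$$

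In the other direction, $(\mathbf T_n(F),\mathbf T_n(S))$ is a source, with energy

$$nP(\gamma)+\alpha_n+2\sum_k\min(k,n)(\hat F(k)-h_k)h_k\ \le\ nP(\gamma)+\alpha_n+2\sqrt\lambda\,\beta_n.$$

Hence

$$J_n(\gamma)\ge nJ(\gamma)-\gamma\alpha_n-2\sqrt\gamma\,\beta_n. \tag{10}$$

Both (9) and (10) hold at every shadow price, so $J_n/n\to J$ pointwise.

Now run one source after another, the second using only its own noise samples and fresh randomness. Conditioning the second block on all variables of the first shows that the log-determinant is at least the sum of the two. So $J_n$ is superadditive, and $J_n\le nJ$.

By (4) and Lemma 2, this gives $\kappa_n\ge0$. Applying (10) at $\gamma_n\le1/P$ gives the upper bound on $\kappa_n$. The convex functions $J_n(\gamma')/n+\gamma'P$ converge pointwise to a function whose only minimizer is $\gamma$, so $\gamma_n\to\gamma$.

For an optimal source, the right side of (9) equals $\delta_n$. Finally, $D(\mathbf R,\mathbf A^{-1})$ is the Bregman divergence of $-\log\det$ between $\mathbf A$ and $\mathbf R^{-1}$. Both matrices are at most $\mathbf I/P$, and on that set the Hessian of $-\log\det$ is at least $P^2$. This proves (8). ∎

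*Lemma 4:* Suppose that $\min(t,n-t)\to\infty$ and that, for each fixed $i$, the norm of column $t+i$ of $\mathbf R^{-1}-\mathbf A$ tends to zero. Then the sources converge at $t$, and $\mathbf U_{tt}\to u$.

*Proof:* By Lemma 1(b), the polynomials $f_t$ are bounded in $\mathcal H^2$. Let $f$ be a weak limit point, so that $f(0)=1$. After a shift by $t$, row $t+k$ of $\mathbf M$ converges in $\ell^2$ to row $k$ of $[\hat M(i-j)]$. Hence $(\mathbf{MF})_{t+k,t}\to\widehat{Mf}(k)$ along the subsequence.

For $k\ge1$ this entry is $h_k$. So $M(f-F)$ has no positive frequencies, while $f-F$ has only positive frequencies. Thus $\int M|f-F|^2=0$, and $f=F$. The case $k=0$ gives $\mathbf U_{tt}\to u$.

The same argument applies at $t+i$. So the entries of $\mathbf F$ near $(t,t)$ converge. Its rows are bounded, so they converge weakly in $\ell^2$. This gives convergence of all covariances of $Y$ with $W$ and with $N$.

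From $\mathbf R-\lambda_n\mathbf I=\mathbf{MR}=(\mathbf H-\mathbf U)\mathbf F^{\mathrm T}$ we obtain, for $i\ge j$,

$$\mathbf R_{ij}=\sum_{k=0}^{j-1}h_{i-j+k}\mathbf F_{j,j-k}+(\lambda_n-\mathbf U_{jj})\,\delta_{ij}. \tag{11}$$

Comparison with (7) shows that $\mathbf R_{t+i,t+j}\to\hat S(i-j)$. Since $X=Y-N$, the lemma follows. ∎

*Theorem 2:* [*Optimal sources are asymptotically stationary at most times*] For every nonwhite $H$, there are sets $\mathcal T_n\subset\{1,\dots,n\}$ of size $n-o(n)$ such that the optimal sources converge at $t$ whenever $t(n)\in\mathcal T_n$.

*Proof:* By (3), all optimal sources of length $n$ have the same $\mathbf R$. Choose $m_n\to\infty$ with $m_n^2(1+\delta_n)=o(n)$. Let $\mathcal T_n$ consist of the $t\in(m_n,n-m_n)$ for which the columns $t+i$, $|i|\le m_n$, of $\mathbf R^{-1}-\mathbf A$ have total squared norm at most $1/m_n$. By (8), only $o(n)$ times are excluded. Lemma 4 applies to the others. ∎

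### B. Convergence Throughout the Interior

Put $\tau_k=(\sum_{j\ge k}h_j^2)^{1/2}$. In this subsection we assume that $H$ has *summable tails*:

$$\sum_k\tau_k<\infty. \tag{12}$$

This holds if $\sum k|h_k|<\infty$, and in particular for every rational $H$. Under (12), $k\tau_k$ is bounded, so $\sum k^2h_k^2\le2\sum k\tau_k^2<\infty$. Hence $\alpha_n$, $\beta_n$, $\kappa_n$ and $\delta_n$ are bounded.

Let $B_0=\sup_n\sqrt{\lambda_n}+\|H\|$. Lemma 1(b) and (11) give

$$\mathbf R_{ii}\le B_0^2,\qquad|\mathbf R_{ij}|\le B_0\tau_{|i-j|}\quad(i\ne j). \tag{13}$$

*Lemma 5:* Assume (12). Suppose that $\min(t,n-t)\to\infty$ and $\mathbf R_{t+i,t+j}\to\hat S(i-j)$ for all $i,j$. Then the hypothesis of Lemma 4 holds. Moreover, for all $g,g'\in\ell^2$,

$$\operatorname{Cov}\Big(\sum_{k=0}^{t-1}g_kW_{t-k},\sum_{k=0}^{t-1}g'_kW_{t-k}\,\Big|\,Y_1^t\Big)\to\operatorname{Cov}\Big(\sum_{k\ge0}g_kW_{-k},\sum_{k\ge0}g'_kW_{-k}\,\Big|\,Y^{*0}_{-\infty}\Big). \tag{14}$$

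*Proof:* Shift $\mathbf R$ by $t$, and extend it to $\ell^2(\mathbb Z)$ by putting $\lambda_n$ on the rest of the diagonal. By (12) and (13), these operators are uniformly bounded and converge strongly to $[\hat S(i-j)]$. They are all at least $P\mathbf I$, so their inverses also converge strongly. This is the hypothesis of Lemma 4.

The same reasoning applies to the compressions to indices $\le0$. The covariance vector of $W_{t-k}$ with $Y_1^t$ has at most $k+1$ nonzero entries, and these converge by Lemma 4. This proves (14) for finitely supported $g,g'$. The general case follows by truncation, since conditioning does not increase variance. ∎

*Theorem 3:* [*Optimal sources are asymptotically stationary away from the ends*] Assume (12).

(a) Whenever $\min(t,n-t)\to\infty$, the optimal sources converge at $t$, $\mathbf U_{tt}\to u$, and (14) holds.

(b) There is a $\kappa\in(0,\infty)$ such that $C_n=C-\kappa/(2n)+o(1/n)$.

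*Proof:* We cut an optimal source of length $n_0$ at a time where it is nearly stationary, and insert $n-n_0$ stationary steps. The resulting source turns out to be nearly optimal for length $n$. By (3), it is then close to every optimal source.

*Step 1: Joining segments.* A *segment* of length $m$ consists of a sequence $r=(r_1,r_2,\dots)$, called its initial residual, white noise $W_1^m$ independent of $r$, and inputs $X_k$ independent of $W_k^m$. Its outputs are

$$Y_k=X_k+r_k+\sum_{j=1}^kh_{k-j}W_j.$$

Its final residual is

$$r_k^+=\nu_k-\mathrm E[\nu_k\mid Y_1^m],\qquad\text{where }\ \nu_k=r_{m+k}+\sum_{j=1}^mh_{m+k-j}W_j.$$

A source is a segment with $r=0$.

Suppose that the final residual $r^+$ of a segment $\mathsf A$ and the initial residual $r$ of a segment $\mathsf B$ have a Gaussian coupling with $\sum_k\|r_k-r_k^+\|\le\varepsilon$. After running $\mathsf A$, draw $r$ from its conditional law given $r^+$. Then draw the rest of $\mathsf B$ given $r$, using fresh noise and fresh randomness. Since $r^+$ is independent of the outputs $Y^{\mathsf A}$, so is all of $\mathsf B$.

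Now transmit $X_k^{\mathsf B}+r_k-r_k^+$. This extends $\mathsf A$ to a longer segment, whose new outputs are

$$Y_k^{\mathsf B}+\mathrm E[\nu_k\mid Y^{\mathsf A}]. \tag{15}$$

Thus the log-determinants of the two output covariances add. The inputs of $\mathsf B$ are changed by variables whose norms sum to at most $\varepsilon$.

*Step 2: Three segments.* Cut an optimal source of length $n_0$ at a time $\ell\in\mathcal T_{n_0}$. The *head* consists of the first $\ell$ steps; call its final residual $r$. The *tail* consists of the remaining steps, with initial residual $r$. By Lemma 1(b), the outputs of the tail are $Y_{\ell+k}-\mathrm E[Y_{\ell+k}\mid Y_1^\ell]$. So the two log-determinants sum to $2n_0C_{n_0}$, and the two energies sum to $n_0P$.

The *middle* has length $m=n-n_0$, inputs $X_1^*,\dots,X_m^*$, and initial residual

$$r_k^*=\sum_{j\le0}h_{k-j}W_j-\mathrm E\Big[\sum_{j\le0}h_{k-j}W_j\,\Big|\,Y^{*0}_{-\infty}\Big].$$

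By (7), its outputs are $\tilde Y_k=Y_k^*-\mathrm E[Y_k^*\mid Y^{*0}_{-\infty}]$. By the Szegő–Kolmogorov formula, their log-determinant is $m\int\log S=2mC$. By stationarity, the final residual has the same law as $r^*$.

By Theorem 2 and Lemma 5, the covariances of $r$ tend to those of $r^*$ as $n_0\to\infty$. Also $\|r_k\|,\|r_k^*\|\le\tau_k$. Couple the first $k_0$ coordinates by applying the square roots of the two covariance matrices to one standard Gaussian vector. The other coordinates contribute at most $2\sum_{k>k_0}\tau_k$. Letting $k_0$ grow slowly, we obtain couplings with $\varepsilon=\varepsilon(n_0)\to0$.

Join the tail to the middle, and then join the result to the head. This gives a source $(\mathbf F',\mathbf R')$ of length $n$. Every original input has norm at most $B_0$, so

$$\log\det\mathbf R'=2nC-\kappa_{n_0},\qquad\mathcal E'\le nP+\zeta(n_0),\qquad\zeta(n_0)=4B_0\varepsilon+4\varepsilon^2.$$

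By (15), its output at time $\ell+k$, for $1\le k\le m$, is $\tilde Y_k$ plus an independent variable of norm at most $\tau_k$. The same is true of $Y_k^*$. Hence

$$|\mathbf R'_{\ell+j,\ell+k}-\hat S(j-k)|\le2\tau_j\tau_k\qquad(1\le j,k\le m). \tag{16}$$

*Step 3: Comparison.* Let $(\mathbf F,\mathbf R)$ be optimal for length $n>n_0$. Identity (3) at $\gamma_n\le1/P$ gives

$$0\le D(\mathbf R',\mathbf R)\le\kappa_{n_0}-\kappa_n+\zeta(n_0)/P. \tag{17}$$

Let $n\to\infty$ and then $n_0\to\infty$. We obtain $\limsup\kappa_n\le\liminf\kappa_n$, so $\kappa_n$ has a finite limit $\kappa$. Consequently the right side of (17) is arbitrarily small when $n_0$ and $n$ are large.

If $D(\mathbf R',\mathbf R)$ is small, then every eigenvalue of $\mathbf R^{-1}\mathbf R'$ lies within a small number $\omega$ of 1, where $\omega$ depends only on $D$. By (13), this implies $|\mathbf R'_{ij}-\mathbf R_{ij}|\le\omega B_0^2$ for all $i,j$.

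Fix $n_0$ and let $\min(t,n-t)\to\infty$. Then $t+i$ and $t+j$ eventually lie in the middle segment, and (16) gives $\mathbf R'_{t+i,t+j}\to\hat S(i-j)$. Letting $n_0\to\infty$ gives $\mathbf R_{t+i,t+j}\to\hat S(i-j)$. Lemmas 5 and 4 now prove (a).

*Step 4: The limit $\kappa$ is positive.* Suppose that $\kappa=0$. Run two optimal sources of length $n$ one after the other, as in Lemma 3, and call the result $(\mathbf F',\mathbf R')$. Compare it with an optimal source of length $2n$. The left side of (3) is at most $2\kappa_n-\kappa_{2n}\to0$, so $\|\mathbf M(\mathbf F'-\mathbf F)\|\to0$.

The columns of $\mathbf F'$ are bounded. By (a) and Lemma 5, the argument of Lemma 4 applies to them near time $n$, and gives $\mathbf F'_{n+1,n+1-k}\to\hat F(k)$. These entries equal $h_k$, so $F=H$.

By (5), $H/S$ then has no positive frequencies. So $|H|^2/S$ is a real function in $\mathcal H^2$, and hence a constant. If the constant is 1, then $P=0$. If it is less than 1, then $M=0$ almost everywhere. Both are impossible. ∎

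## VI. THE NOVELTY TERM FOR RATIONAL SPECTRA

We now take $H=a/c$ and consider optimal sources of the form (1). Their coefficients depend on $n$ as well as on $t$.

### A. The Interior of the Block

*Theorem 4:* [*The Kalman filter converges and the novelty term disappears*] Consider any nonwhite rational channel, any $P>0$, and any optimal sources of the form (1).

(a) As $\min(t,n-t)\to\infty$,

$$\mathbf K_t\to\mathbf K=\operatorname{Cov}(\underline\xi_0\mid Y^{*0}_{-\infty}),\qquad\mathbf K_{t-1}\underline d_t\to-\mathrm E[X_1^*\underline\xi_0],\qquad\mathrm EX_t^2\to P,\qquad e_t\to0.$$

(b) The sum $\sum_{t=1}^ne_t^2$ is bounded independently of $n$.

(c) If

$$a_L+c_Lu\ne0, \tag{18}$$

then there is a $T$, independent of $n$, such that $e_t=0$ for $T\le t\le n-T$. Condition (18) holds if $L=1$, and more generally if $F$ has $L$ zeros in the open unit disk. It also holds if $c_L=0$, and in that case $e_t=0$ for all $t>L$.

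*Proof:* We begin with the stationary optimizer; a similar polynomial argument appears in [9]. On the circle, put

$$Q=z^L|c|^2(S-\lambda)=F\cdot c\cdot z^L(\bar a-\bar c\,\bar U).$$

The three factors on the right are analytic, so $Q\in\mathcal H^1$ and $Q(0)=-(a_L+c_Lu)$. Since $z^{-L}Q$ is real, $Q$ is a polynomial with $Q(z)=z^{2L}Q(1/z)$. It is nonzero because $M\ne0$. Thus $M$ is a nonzero rational function, $\log M$ is integrable, and $S=|F|^2$.

The symmetry of $Q$ allows at most $L$ zeros in the open disk. The inner factor of $F$ divides that of $Q$, so it is a finite Blaschke product. It is nonconstant, because $\int\log|F|^2>0$ and $F(0)=1$. Hence $F$ has between 1 and $L$ zeros in the open disk, none of them at 0. If it has $L$, then $Q(0)\ne0$, which is (18).

(a) The limit of $\mathbf K_t$ follows from (2) and (14). By (2) and Lemma 1(b), $\mathbf K_{t-1}\underline d_t=-\mathrm E[X_t\underline\xi_{t-1}]$. This converges because the rows of $\mathbf F-\mathbf H$ converge weakly. Theorem 3 gives $\mathrm EX_t^2\to P$.

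Write $V=\boldsymbol\Phi Z$, where $\boldsymbol\Phi$ is lower triangular with diagonal entries $e_t$. Then

$$e_t^2\le\mathrm EV_t^2=\mathbf R_{tt}-\sum_j\mathbf F_{tj}^2.$$

By Fatou's lemma, the limit superior of the right side is at most $\int S-\|F\|^2=0$.

(b) Let $v$ be column $t$ of $\boldsymbol\Phi$. Its first $t-1$ entries vanish and $v_t=e_t$. Jensen's inequality gives

$$v^{\mathrm T}\mathbf T_n(M)v=\int M\Big|\sum_kv_{t+k}z^k\Big|^2\ge e_t^2\exp\int\log M.$$

Summing over $t$ and using (8), we obtain $\sum_te_t^2\le\lambda\delta_n\exp(-\int\log M)$.

(c) Since $\mathbf MV=0$, we have $\mathbf Mv=0$, and therefore $v^{\mathrm T}\mathbf H=v^{\mathrm T}\mathbf U$. Put $x_j=\sum_{i\ge j}h_{i-j}v_i=(v^{\mathrm T}\mathbf H)_j$. Because $\mathbf U$ is upper triangular, $x_j=0$ for $1\le j<t$, and $x_t=\mathbf U_{tt}e_t$.

The identity $cH=a$ gives

$$x_j+\sum_{l=1}^Lc_lx_{j+l}=v_j-\sum_{l=1}^La_lv_{j+l}.$$

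For $t>L$, take $j=t-L$. The result is

$$(a_L+c_L\mathbf U_{tt})\,e_t=0.$$

If $c_L=0$, then $e_t=0$. In general, $\mathbf U_{tt}\to u$ by Theorem 3, so (18) gives $e_t=0$ once $\min(t,n-t)$ is large enough. ∎

The moving-average case of (c) is essentially Ordentlich's result [10].

Part (a) proves Conjecture 1 of [1] for the optimal $n$-block sources. It also gives $\lim_{t\to\infty}\mathbf K_t=\mathbf K$ for every infinite trajectory obtained as a limit of optimal $n$-block trajectories. Some restriction of this kind is necessary, because a source can be altered on a sparse set of times without changing its rate.

### B. The Ends of the Block

*Theorem 5:* [*The novelty term is needed near the ends*]

(a) Let $H=1/(1-0.95z)$ and $n=3$. There is a power $P\approx6.39$ at which the optimal source is unique and has $e_2\ne0$.

(b) Let $H=1+\eta z/(1-0.99z)$ and $P=99$, with $\eta>0$ sufficiently small. For every $n\ge5$, every optimal source of the form (1) has $e_t\ne0$ for some $t\in[n-4,n-1]$.

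*Proof of (a):* Put $\rho=0.95$, $f=3/\rho$, $f'=15/4-3/\rho^2$, and

$$\mathbf F=\begin{bmatrix}1&0&0\\f&1&0\\f'&f&1\end{bmatrix},\qquad x=\begin{bmatrix}\rho/4\\1\\\rho\end{bmatrix},\qquad y=\begin{bmatrix}\rho\\1\\\rho/4\end{bmatrix}.$$

Then $\mathbf Fy=4x$ and $\mathbf F^{\mathrm T}x=4y$. Let $\lambda=16-4\|x\|^2=8.164\ldots$ and $\mathbf R=\lambda\mathbf I+4xx^{\mathrm T}$.

The matrix $\mathbf R-\mathbf{FF}^{\mathrm T}$ annihilates $x$. It is positive definite on $x^\perp$, because there $\mathbf R=\lambda\mathbf I$, while $\mathbf{FF}^{\mathrm T}$ has trace $\|\mathbf F\|^2-16=7.125\ldots<\lambda$. So $(\mathbf F,\mathbf R)$ is a source.

We have $\mathbf M=xx^{\mathrm T}/4$ and $\mathbf{MF}=xy^{\mathrm T}$. The strictly lower entries of $xy^{\mathrm T}$ are $\rho,\rho,\rho^2$, the same as those of $\mathbf H$. So Lemma 1(a) holds, and the source is optimal at its own power $\mathcal E/3=6.39\ldots$.

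By (3), any other optimal source has the same $\mathbf R$, and $\boldsymbol\Delta=\mathbf F'-\mathbf F$ satisfies $\mathbf M\boldsymbol\Delta=0$ and $\mathbf{MF}\boldsymbol\Delta^{\mathrm T}=0$. Thus $x^{\mathrm T}\boldsymbol\Delta=0$ and $\boldsymbol\Delta y=0$. Since $\boldsymbol\Delta$ is strictly lower triangular, these equations force $\boldsymbol\Delta=0$.

Finally, the kernel of $\operatorname{Cov}V$ is spanned by $x$, and $x_3\ne0$. Hence the leading $2\times2$ minor of $\operatorname{Cov}V$, which equals $e_1^2e_2^2$, is nonzero. ∎

*Proof of (b):* Put $\rho=0.99$. All $O(\eta)$ terms below are uniform in $n$ and $t$.

We first estimate $\Psi_t=\operatorname{Var}(Y_t\mid Y_1^{t-1})$. Since $99\le\lambda_n\le\operatorname{tr}\mathbf R/n\le(\sqrt{99}+\|H\|)^2$, the rows and columns of $\mathbf F$ are bounded. Let $g=(\mathbf{MF})_{tt}=1-\mathbf U_{tt}$, and let $\phi$ be column $t$ of $\mathbf F$. By (11) and Lemma 1(a),

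$$\mathbf R_{tt}=\lambda_n+g+O(\eta),\qquad\phi^{\mathrm T}\mathbf M\phi=g+O(\eta).$$

Since $\mathbf M\preceq(\mathbf R-\lambda_n\mathbf I)/\lambda_n$, the Cauchy–Schwarz inequality gives

$$g^2\le\mathbf M_{tt}\,\phi^{\mathrm T}\mathbf M\phi\le(|g|+O(\eta))^2/99.$$

So $g=O(\eta)$. Also $\operatorname{tr}\mathbf R/n=100+O(\eta)$ and $\lambda_n\le\Psi_t\le\mathbf R_{tt}$. Therefore $\Psi_t=100+O(\eta)$.

Here $N_t=W_t+\eta\xi_{t-1}$ and $\xi_t=\rho\xi_{t-1}+W_t$. Let $\tilde\xi_t=\xi_t-\mathrm E[\xi_t\mid Y_1^t]$ and $\sigma_t=\|\tilde\xi_t\|\le(1-\rho^2)^{-1/2}<7.09$. The output innovation is $A_t+W_t$, where $A_t=X_t+\eta\tilde\xi_{t-1}$. Put

$$q_t=\|A_t\|=\sqrt{\Psi_t-1}=\sqrt{99}+O(\eta),\qquad b_t=\mathrm E[A_t\tilde\xi_{t-1}].$$

Then $|b_t|\le q_t\sigma_{t-1}$, and

$$\sigma_t^2=\rho^2\sigma_{t-1}^2+1-\frac{(\rho b_t+1)^2}{\Psi_t},\qquad\mathrm EX_t^2=q_t^2-2\eta b_t+\eta^2\sigma_{t-1}^2. \tag{19}$$

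If $e_t=0$, then $b_t=\pm q_t\sigma_{t-1}$, and (19) becomes $\sigma_t=|q_t\mp\rho\sigma_{t-1}|/\sqrt{\Psi_t}$.

Suppose that $e_{n-4}=\dots=e_{n-1}=0$. For small $\eta$ we obtain in turn

$$\sigma_{n-4}<1.70,\qquad\sigma_{n-3}<1.17,\qquad0.87<\sigma_{n-2}<1.12.$$

Now vary the last two inputs, keeping $q_{n-1}$ and $q_n$ fixed, so that the rate is unchanged. By mixing in fresh noise, we can give $b=b_{n-1}$ any value with $|b|\le q_{n-1}\sigma_{n-2}$. The best final step has $b_n=q_n\sigma_{n-1}$. By (19), minimizing the energy means maximizing

$$b+q_n\sigma_{n-1}(b)-\tfrac12\eta\,\sigma_{n-1}(b)^2.$$

The derivative of this function is

$$1-\frac{(q_n-\eta\sigma_{n-1})\,\rho\,(\rho b+1)}{\Psi_{n-1}\,\sigma_{n-1}}.$$

At the left endpoint, $\rho b+1<0$, so the derivative is positive. At the right endpoint, $\sigma_{n-1}<0.91$ and $(q_n-\eta\sigma_{n-1})\rho(\rho b+1)/\Psi_{n-1}>0.94$, so the derivative is negative. Neither endpoint is a maximizer, which contradicts $e_{n-1}=0$. ∎

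The channel in (b) has $L=1$, so Theorem 4(c) applies to it. On long blocks its optimal source therefore switches the novelty term off in the interior and switches it on again shortly before the end.

## VII. CONCLUSION

For every nonwhite ARMA channel, the optimal $n$-block sources approach the optimal stationary source away from the ends of the block. Their Kalman covariances converge, their novelty terms tend to zero, and $C-C_n$ has exact order $1/n$. The novelty term can nevertheless be necessary at time 2 and near time $n$. For stationary sources, the feedback-independent component vanishes throughout a class $\mathcal A_w$ precisely when that class is quasi-analytic.

Two questions remain open. Without (12), we have proved convergence only at all but $o(n)$ times. When (18) fails, we have proved that $e_t\to0$ and that $\sum_te_t^2$ is bounded, but we do not know whether $e_t$ is exactly zero in the interior.
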